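\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Sharp Grow-up Results for Viscous Hamilton-Jacobi Equations
with a Fading Source and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the solutions of $u_t-\Delta u-|Du|^q=a(t)f(x)$ in $\R^N$ stay bounded, for
a source $f$ of positive mass and a profile $a$ decreasing to zero. For $1<q<\min\{2,N/(N-1)\}$
the answer is an integral test on $a$, and unbounded solutions are described, uniformly in
space, by an explicit formula with a sharp constant. For all other $q$ we find the critical decay
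of $a$. As an application, when $a(t)\sim t^\sigma$, $\sigma<0$ and $N\geq2$, grow-up occurs
exactly for $q\leq N/(N-1-\sigma)$. This disproves a conjecture of Castillo and Majdoub.
\end{abstract}

\section{Introduction}

This paper deals with the large time behavior of the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\displaystyle\frac{\partial u}{\partial t}-\Delta u-|Du|^q=a(t)f(x) & \mbox{in $\R^N\times(0,+\infty)$,}\\[3mm]
u(x,0)=u_0(x) & \mbox{in $\R^N$,}
\end{array}\right.
\end{equation}
where $N\geq1$, $q>1$, the function $u_0$ is bounded, the source $f$ is integrable with mass
$M=\int f>0$, and $a(t)$ tends to $0$ as $t\to+\infty$. The assumptions are listed in
Section \ref{sec-main}. They allow $f$ to change sign, and they involve no smallness,
no symmetry and no rate of decay in $x$.

Equation (\ref{eq}) is a deterministic model of surface growth \cite{kpz,ks}, in which a localized
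deposition is gradually switched off. It is also the dynamic programming equation of a stochastic
control problem with unbounded controls (see \cite{fs}). Set
$$
r=\frac{q}{q-1},\qquad c_q=(q-1)q^{-r},\qquad\mbox{so that}\quad
\sup_{p\in\R^N}\{\langle p,\alpha\rangle-|p|^q\}=c_q|\alpha|^r.
$$
The value function of this problem is
$$
\sup_\alpha{\rm E}\Big\{u_0(X_t)+\int_0^t\big[a(t-s)f(X_s)-c_q|\alpha_s|^r\big]ds\Big\},
\qquad dX_s=\alpha_s\,ds+\sqrt2\,dW_s,\quad X_0=x.
$$
The controller is rewarded for staying near the source and pays for fighting the noise.
We address two questions.

The first one is whether $u$ is bounded. Without a source, the equation and its large time
behavior are studied in \cite{bsw,ggk,gilding,ls}. For constant $a$, Souplet and Zhang \cite{sz}
related boundedness to the existence of stationary solutions; see also \cite{hmv} for the
stationary equation and \cite{ichihara,ci} for the ergodic problem.
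The closest work is that of Castillo and Majdoub \cite{cm}. For $a\equiv1$, they proved that
all solutions grow linearly if $q\leq N/(N-1)$, while small data give bounded solutions if
$q>N/(N-1)$ and $N\geq3$. For $a(t)\sim t^\sigma$ with $-1<\sigma<0$, they proved
grow-up when $q<N/(N-1-\sigma)$. On the basis of scaling, they conjectured that the true threshold is
\begin{equation}\label{conj}
q^\sharp=\frac{N-2\sigma}{N-1-2\sigma},
\end{equation}
which is larger when $N\geq2$. We show that this conjecture is false, and we solve the problem
for general decreasing profiles. If $1<q<\min\{2,N/(N-1)\}$, then
\begin{equation}\label{test}
u\ \mbox{is bounded}\quad\Longleftrightarrow\quad\int^{+\infty}a(t)^\gamma\,dt<+\infty,
\qquad\mbox{where}\quad\gamma=\frac{r}{r-N}.
\end{equation}
For the other exponents, the critical decay of $a$ is given by Theorem \ref{thm-other}.
In particular, for power profiles and $N\geq2$, the threshold is $N/(N-1-\sigma)$, and grow-up
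takes place at the threshold itself. In dimension one the picture is different
(Corollary \ref{cor-power}).

The second question is how $u$ grows when the integral in (\ref{test}) diverges. Keeping the
controlled process at a distance of order $R$ from the origin yields a reward of order $aMR^{-N}$
per unit time, at a cost of order $R^{-r}$. The best choice of $R$ leaves a net gain of order
$a^\gamma$. Theorem \ref{thm-main} shows that these gains add up, with an exact constant,
and that they spread in space according to a Hopf-Lax formula.
For constant coefficients, the same power law and its logarithmic substitute at $r=N$ are known
from the weak coupling asymptotics of the lowest eigenvalue, due to Simon \cite{simon} for the
Laplacian and to Ekholm, Frank and Kova\v r\'{\i}k \cite{efk} for the $r$-Laplacian.
We do not use these results.

The upper bounds rest on the convexity of the Hamiltonian, and are obtained in three steps.
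1) We compare $u$ with $\theta v$, where $\theta<1$ and $v$ is driven by a nonnegative source of almost
the same mass. The loss of the factor $\theta$ pays for an error term in the gradient; this device
is used by Ishii \cite{ishii} and by Da Lio and Ley \cite{dl} to prove comparison results.
2) We solve the stationary problem for a Dirac source by a Riccati equation, cut the solution
off, and convolve it with the actual source. Convolution preserves supersolutions by
Jensen's inequality, as in Krylov \cite{krylov}.
3) We freeze $a$ on successive time intervals. The barriers have so small an oscillation that
the errors made at the switching times are summable.
The lower bounds come from test functions, as in \cite{cm}. Ours dilate and move with time, and
their shape is dictated by the same Riccati equation, which is why the constants match.

Section \ref{sec-main} contains the main theorem and its proof. In Section \ref{sec-appl}, we
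apply it to power profiles and give examples. Section \ref{sec-other} covers the exponents
$q\geq\min\{2,N/(N-1)\}$.

\section{Asymptotic result for the Hamilton-Jacobi equation (\ref{eq})}\label{sec-main}

We write $\omega$ for the area of the unit sphere of $\R^N$ ($\omega=2$ if $N=1$),
$s_\pm=\max\{\pm s,0\}$, and $G_\tau(x)=(4\pi\tau)^{-N/2}e^{-|x|^2/4\tau}$.
By convention, $N/(N-1)=+\infty$ if $N=1$. Integrals without a specified domain are over $\R^N$.
We work under the following assumptions.

\medskip
\noindent\textbf{(A1)} (Assumptions on the data): $u_0\in W^{1,\infty}(\R^N)$,
$f\in L^1(\R^N)\cap W^{1,\infty}(\R^N)$ and $M=\int f>0$.

\medskip
\noindent\textbf{(A2)} (Assumptions on the profile): $a\in C([0,+\infty))$, and $a(t)/b(t)\to1$ as
$t\to+\infty$ for some positive nonincreasing function $b\in C^1([0,+\infty))$ which tends to $0$.

\medskip
\noindent\textbf{(A3)} (Assumption on the exponent): $1<q<\min\{2,N/(N-1)\}$, that is, $r>\max\{2,N\}$.

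\begin{Remark}\rm\label{rem-basic}
(i) Every continuous positive nonincreasing $a$ tending to $0$ satisfies \textbf{(A2)}. Indeed, choose
$t_k$ with $a(t_k)=a(0)/(k+1)$ and let $b$ interpolate these values monotonically.

(ii) We use the following standard facts, for which we refer to \cite[Section 2]{cm}. If
$u_0,f\in W^{1,\infty}$ and $a$ is continuous, (\ref{eq}) has a unique global classical solution such that
$u$ and $Du$ are bounded on bounded time intervals. Classical sub- and supersolutions with these
bounds satisfy the comparison principle: their difference $z$ satisfies $z_t-\Delta z\leq C|Dz|$, and
one subtracts $\delta e^{C't}(1+|x|^2)$. The same proof applies in a half-space, when the two functions
are also ordered on the lateral boundary.

(iii) Since $u$ is a supersolution of the heat equation with source $af$, and $|a|\leq Cb$,
\begin{equation}\label{below}
u(x,t)\geq\inf u_0-C\int_0^tb(s)\min\{1,(t-s)^{-N/2}\}\,ds .
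\end{equation}
\end{Remark}

The constant in our asymptotic formula comes from the following lemma.

\begin{Lemma}\label{lem-riccati}
Let $1<q<N/(N-1)$. The equation
\begin{equation}\label{riccati}
z'+\frac{N-1}{\rho}\,z=z^q-1,\qquad\rho>0,
\end{equation}
has a unique solution $z\geq1$ such that $z(\rho)\to1$ as $\rho\to+\infty$. The function
$\rho^{N-1}z$ is nondecreasing, and
$F:=\lim_{\rho\to0}\omega\rho^{N-1}z(\rho)$ belongs to $(0,+\infty)$. If $N=1$, then $F=2$.
\end{Lemma}

{\it Proof of Lemma \ref{lem-riccati}.}
If $N=1$, take $z\equiv1$. If $N\geq2$, let $\bar z(\rho)>1$ be the root of $s^{q-1}-1/s=(N-1)/\rho$.
It decreases to $1$ as $\rho$ increases. Solve (\ref{riccati}) backward from $z_n(n)=1$.
Since $z_n'<0$ where $z_n=1$, we have $z_n\geq1$. Since $z_n'>0$ where $z_n>\bar z$, an inequality
$z_n>\bar z$ at some point would persist up to $\rho=n$, which is impossible. Hence $z_n$ is defined
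on $(0,n]$, with $1\leq z_n\leq\bar z$, and a subsequence converges to the desired solution.
In any dimension, the difference $d$ of two such solutions satisfies $d'=c(\rho)d$ with
$c\geq q-(N-1)/\rho$. It is bounded at infinity, so it vanishes.

Finally, $y=\rho^{N-1}z$ satisfies $y'=\rho^{N-1}(z^q-1)\geq0$. On $(0,1)$, this gives
$(\log y)'\leq y(1)^{q-1}\rho^{-(N-1)(q-1)}$, which is integrable. Thus $y(0^+)>0$.~~$\Box$

\medskip
Under \textbf{(A1)}--\textbf{(A3)}, we set
$$
\gamma=\frac{r}{r-N},\qquad\kappa=\Big(\frac MF\Big)^\gamma,\qquad I(t)=\int_0^tb(s)^\gamma\,ds,
$$
and
\begin{equation}\label{def-U}
\U(x,t)=\sup_{0\leq s<t}\Big[\kappa I(s)-c_q\frac{|x|^r}{(t-s)^{r-1}}\Big]_+ .
\end{equation}
Our main result is the following.

\begin{Theorem}\label{thm-main}
Assume \textbf{(A1)}--\textbf{(A3)}. For every $\eta>0$, there exists $C>0$ such that the solution
of (\ref{eq}) satisfies
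$$
|u(x,t)-\U(x,t)|\leq\eta I(t)+C\qquad\mbox{for all }x\in\R^N,\ t>0.
$$
\end{Theorem}

For $t\geq1$, the choice $s=t-1$ in (\ref{def-U}) gives
\begin{equation}\label{U-local}
\kappa I(t)-\kappa b(0)^\gamma-c_q|x|^r\leq\U(x,t)\leq\kappa I(t).
\end{equation}
The test (\ref{test}) is therefore an immediate consequence of the theorem.

\begin{Corollary}\label{cor-test}
Assume \textbf{(A1)}--\textbf{(A3)}. If $\int_0^{+\infty}|a|^\gamma<+\infty$, then $u$ is bounded in
$\R^N\times[0,+\infty)$. Otherwise, as $t\to+\infty$ and locally uniformly in $x$,
$$
u(x,t)\sim\sup_{\R^N}u(\cdot,t)\sim\Big(\frac MF\Big)^\gamma\int_0^t|a(s)|^\gamma\,ds .
$$
\end{Corollary}

\begin{Remark}\rm
The leading term does not depend on $u_0$, and it depends on $f$ only through its mass.
No bound on $b'$ is required, so the profile may have abrupt drops.
\end{Remark}

{\it Proof of Theorem \ref{thm-main}.}
For $T\geq0$ and $0\leq g\in L^1\cap W^{1,\infty}$, we denote by $v[g,T]$ the solution of
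$$
v_t-\Delta v-|Dv|^q=b(t)g(x)\quad\mbox{in }\R^N\times(T,+\infty),\qquad v(\cdot,T)=0.
$$
It is nonnegative. We need three lemmas, which are proved at the end of the section.
They hold for all $N\geq1$ and $q>1$, under \textbf{(A1)} and \textbf{(A2)}.

\begin{Lemma}\label{lem-reduction}
(Reduction to a nonnegative source.) For every $\eta>0$, there exist $T_0\geq0$ and
$0\leq g\in L^1\cap W^{1,\infty}$ with $M\leq\int g\leq M+\eta$ such that, for every $T\geq T_0$,
the function $u-v[g,T]$ is bounded from above in $\R^N\times[T,+\infty)$.
\end{Lemma}

Let $H(s)=s^q$ for $0\leq s\leq1$ and $H(s)=qs-q+1$ for $s\geq1$. This function is convex and
nondecreasing, and $H(s)\leq\min\{s^q,qs\}$. We put $d(L)=L$ if $N=1$, $d(L)=\log(2+L)$ if $N=2$, and
$d(L)=1$ if $N\geq3$.

\begin{Lemma}\label{lem-barrier}
(Radial barriers.) Suppose that, for each small $\eps>0$, we are given $\Lambda(\eps)\geq0$,
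$L(\eps)\in(0,+\infty]$ and a locally Lipschitz function $Z_\eps\geq0$ on $(0,+\infty)$ which
vanishes for $\rho\geq L(\eps)$. Suppose that $\Lambda$ is nondecreasing, that $L(\eps)<+\infty$ if
$N\leq2$, and that
\begin{equation}\label{Z}
\lim_{\rho\to0}\omega\rho^{N-1}Z_\eps=\eps,\qquad Z_\eps\leq A\eps\rho^{1-N},\qquad
\rho^{1-N}(\rho^{N-1}Z_\eps)'\geq H(Z_\eps)-\Lambda(\eps)\ \ \mbox{a.e.},
\end{equation}
with $A$ independent of $\eps$. Let $T\geq0$, $\eta>0$ and $0\leq g\in L^1\cap W^{1,\infty}$ with
$\mu=\int g>0$. Then there exist $T_1\geq T$ and $C>0$ such that, for $t\geq T_1$,
$$
\sup_{\R^N}v[g,T](\cdot,t)\leq C+\int_{T_1}^t\Lambda\big((1+\eta)\mu b(s)\big)\,ds
+C\sum_{k\geq0\,:\,\eps_k\geq\mu b(t)}\eps_k\,d(L(\eps_k)),
$$
where $\eps_k=(1+\eta)^{-k}\mu b(T_1)$.
\end{Lemma}

\begin{Lemma}\label{lem-average}
(Moving averages.) Let $m\in W^{1,1}(\R^N)$ be a probability density such that
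$\int(|y|^r+|Dm/m|^r)m\,dy<+\infty$. Let $R:[t_1,t_2]\to(0,+\infty)$ and $\xi:[t_1,t_2]\to\R^N$ be
Lipschitz, and set $m_t(x)=R(t)^{-N}m((x-\xi(t))/R(t))$. Then
$$
\Big[\int u(\cdot,t)\,m_t\Big]_{t_1}^{t_2}\geq\int_{t_1}^{t_2}\Big\{a(t)\int f\,m_t
-c_q\int\Big|\frac{Dm}{R\,m}-R'y-\xi'\Big|^rm\,dy\Big\}\,dt .
$$
\end{Lemma}

We fix a small $\eta>0$. Below, $C$ denotes constants which may depend on $\eta$ and on the data, but
not on $(x,t)$. The symbol $o_\eta(1)$ denotes quantities which depend only on $\eta,N,q,M$ and tend to
$0$ with $\eta$. It is enough to prove the theorem with $o_\eta(1)I(t)$ in place of $\eta I(t)$.
We also fix the cut-off $\chi(s)=\min\{1,(2-s)_+\}$.

\medskip
{\it Step 1.} An upper bound for nonnegative sources.\\
We claim that, if $0\leq g\in L^1\cap W^{1,\infty}$ has mass $\mu$, then
\begin{equation}\label{step1}
v[g,T](x,t)\leq(1+\eta)^{1+\gamma}(\mu/F)^\gamma I(t)+C\qquad\mbox{in }\R^N\times[T,+\infty).
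\end{equation}
We may suppose $\mu>0$. Take $L_0\geq2/\eta$ such that $z\leq2$ on $[L_0,+\infty)$, and put
$Z(\rho)=\chi(\rho/L_0)z(\rho)$. By (\ref{riccati}) and $\chi^q\leq\chi\leq1$,
$$
\rho^{1-N}(\rho^{N-1}Z)'=\chi\,(z^q-1)+\frac{\chi'z}{L_0}\geq Z^q-1-\eta .
$$
Given $\eps>0$, define $R$ by $FR^{N-r}=\eps$ and set $Z_\eps(\rho)=R^{1-r}Z(\rho/R)$. Since
$(r-1)q=r$ and $\rho^{N-1}Z$ is bounded, (\ref{Z}) holds with
$$
\Lambda(\eps)=(1+\eta)R^{-r}=(1+\eta)(\eps/F)^\gamma,\qquad L(\eps)=2L_0(\eps/F)^{-1/(r-N)}.
$$
The quantity $\eps\,d(L(\eps))$ is $O(\eps^{2-q})$ if $N=1$, $O(\eps|\log\eps|)$ if $N=2$, and $\eps$ if
$N\geq3$. As $q<2$, the series in Lemma \ref{lem-barrier} converges, and (\ref{step1}) follows.

\medskip
{\it Step 2.} The upper bound $u\leq\U+o_\eta(1)I+C$.\\
Let $g$ and $T=T_0$ be given by Lemma \ref{lem-reduction}, and let $\theta=1-\eta$. Choose $L$ so large
that $\int(1-\chi_L)g\leq\eta^2$, where $\chi_L(x)=\chi(2|x|/L)$. Put
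$$
v_1=v[\chi_Lg/\theta,T],\qquad v_2=v[(1-\chi_L)g/(1-\theta),T].
$$
By convexity, $\theta v_1+(1-\theta)v_2$ is a supersolution of the equation of $v[g,T]$. Hence
$u\leq C+v_1+v_2$ for $t\geq T$. By Step 1,
$$
v_2\leq o_\eta(1)I+C,\qquad v_1\leq\kappa'I+C_0,
$$
for some $C_0\geq0$ and some $\kappa'=\kappa+o_\eta(1)$ with $\kappa'\geq\kappa$. It remains to show that
\begin{equation}\label{v1}
v_1(x,t)\leq\U(x,t)+(\kappa'-\kappa)I(t)+C.
\end{equation}
For $|x|\leq L$, this follows from (\ref{U-local}). We now fix $t>T$ and $x$ with $|x|>L$, and we use a
travelling wave as a barrier (compare \cite{js}).

Let $e=x/|x|$ and $0<p\leq p_0:=(\kappa'b(0)^\gamma)^{1/q}$. Set
$$
E(p)=\max_{0\leq s\leq t}\{\kappa'I(s)-p^qs\},\qquad\delta=(q-1)p^{q-2},\qquad
\phi(\zeta)=\frac1\delta\log(1+e^{\delta\zeta}),
$$
and
$$
\Psi(y,\tau)=C_0+\phi\big(p^q\tau+E(p)-p(\langle y,e\rangle-L)\big).
$$
We have $0<\phi'<1$ and $\phi''=\delta\phi'(1-\phi')$. Since $1-s^{q-1}\geq(q-1)(1-s)$ on $[0,1]$,
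$$
\Psi_\tau-\Delta\Psi-|D\Psi|^q=p^q\phi'\big[1-(\phi')^{q-1}-(q-1)(1-\phi')\big]\geq0.
$$
Moreover $\zeta_+\leq\phi(\zeta)\leq\zeta_++(\log2)/\delta$, and $1/\delta\leq p_0^{2-q}/(q-1)$.
In the half-space $\{\langle y,e\rangle>L\}$, the function $v_1$ solves the equation without source.
On its boundary, $\Psi\geq C_0+\kappa'I(\tau)\geq v_1$ for $T\leq\tau\leq t$, and $\Psi\geq0=v_1$ at
$\tau=T$. By comparison,
\begin{equation}\label{wave}
v_1(x,t)\leq C+\big[p^qt+E(p)-p|x|\big]_+\qquad\mbox{for all }0<p\leq p_0,
\end{equation}
with $C$ independent of $p$.

To choose $p$, let $s^*\in[0,t)$ maximize the concave function
$$
\Gamma(s)=\kappa'I(s)-c_q|x|^r(t-s)^{1-r},\qquad\mbox{and let}\quad
p^*=\Big(\frac{|x|}{q(t-s^*)}\Big)^{r-1}.
$$
Then $\Gamma'(s^*)=\kappa'b(s^*)^\gamma-(p^*)^q$ and
$p^*|x|-(p^*)^q(t-s^*)=c_q|x|^r(t-s^*)^{1-r}$.
If $s^*>0$, then $(p^*)^q=\kappa'b(s^*)^\gamma$. So $p^*\leq p_0$ and, since $I$ is concave, the maximum
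defining $E(p^*)$ is attained at $s^*$. With $p=p^*$, the bracket in (\ref{wave}) equals $\Gamma(s^*)$.
If $s^*=0$, then $p^*\geq p_0$, that is, $|x|\geq qp_0^{q-1}t$. Since $E(p_0)=0$, the bracket is
nonpositive for $p=p_0$. In both cases we obtain (\ref{v1}).

\medskip
{\it Step 3.} A lower bound for averages of $u$.\\
Let $m$ be the probability density
$$
m(y)=m(0)\exp\Big(-q\int_0^{|y|}z(\rho)^{q-1}\,d\rho\Big).
$$
By Lemma \ref{lem-riccati}, the functions $z^{q-1}$ and $\rho^{N-1}z^q$ are integrable near $0$, and
$z\to1$ at infinity. Hence $m$ is continuous, lies between two positive multiples of decaying
exponentials, and satisfies the assumptions of Lemma \ref{lem-average}. In particular
$G_1\leq C_1m$, with $C_1$ depending only on $N$ and $q$. The function
$$
J(\beta)=c_q\int\Big|\frac{Dm}{m}-\beta y\Big|^rm\,dy
$$
is continuous, and $J(0)=(q-1)\int z^qm$. By (\ref{riccati}),
$(\rho^{N-1}zm)'=-\rho^{N-1}m\,(1+(q-1)z^q)$. Integrating this over $(0,+\infty)$, we find
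\begin{equation}\label{identity}
Fm(0)-J(0)=1.
\end{equation}

Define the nondecreasing function $R_0(t)$ by $FR_0^{N-r}=Mb$, so that $R_0^{-r}=\kappa b^\gamma$.
It may increase too fast to be used as a dilation factor, so we slow it down.
Choose $\beta>0$ such that $J\leq J(0)+\eta$ on $[0,\beta]$, and set
$$
R(t)^2=\min_{0\leq s\leq t}\{R_0(s)^2+2\beta(t-s)\}.
$$
Then $R\leq R_0$, $R(t)\to+\infty$ and $0\leq RR'\leq\beta$ a.e. Moreover $RR'=\beta$ on the open set
$O=\{R<R_0\}$. Since $r>2$,
\begin{equation}\label{slow}
\int_OR^{-r}\,dt=\frac1\beta\int_OR^{1-r}R'\,dt\leq\frac{R(0)^{2-r}}{\beta(r-2)}.
\end{equation}
We apply Lemma \ref{lem-average} with this $R$ and $\xi=0$. By dominated convergence,
$R^N\int fm_t\to Mm(0)$. Hence, for large $t$,
$$
a\int fm_t\geq(1-\eta)Mb\,m(0)R^{-N}\geq(1-\eta)Fm(0)R_0^{-r}.
$$
The other term in the lemma is $R^{-r}J(RR')\leq(J(0)+\eta)(R_0^{-r}+R^{-r}{\bf1}_O)$.
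By (\ref{identity}) and (\ref{slow}),
\begin{equation}\label{step3}
\int u(\cdot,s)\,m_s\geq(\kappa-o_\eta(1))I(s)-C\qquad\mbox{for all }s\geq0.
\end{equation}
By Step 2, $u(\cdot,s)\leq X(s):=(\kappa+o_\eta(1))I(s)+C$. The function $X(s)-u(\cdot,s)$ is
nonnegative and $G_{R(s)^2}\leq C_1m_s$. So (\ref{step3}) gives
$\int(X(s)-u(\cdot,s))G_{R(s)^2}\leq o_\eta(1)I(s)+C$, that is,
\begin{equation}\label{gauss}
\int u(\cdot,s)\,G_{R(s)^2}\geq(\kappa-o_\eta(1))I(s)-C\qquad\mbox{for all }s\geq0.
\end{equation}

\medskip
{\it Step 4.} The lower bound $u\geq\U-o_\eta(1)I-C$.\\
The exponent conjugate to $\gamma$ is $r/N$, and $\min\{1,\tau^{-r/2}\}$ is integrable on $(0,+\infty)$.
By (\ref{below}) and H\"older's inequality,
\begin{equation}\label{holder}
u(x,t)\geq-C-CI(t)^{1/\gamma}\geq-\eta I(t)-C.
\end{equation}
This settles the points where $\U=0$. Bounded times are covered by the constant $C$.

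Let $x\in\R^N$, $s\geq0$ and $t\geq s+R(s)^2$. We apply Lemma \ref{lem-average} on $[s,t')$, $t'<t$, with
the density $G_1$, the dilation factor $\sqrt{\lambda(\tau)}$ and the center $\xi(\tau)$, where
$$
\lambda(\tau)=\min\{R(s)^2+\tau-s,\ t-\tau\},\qquad\xi(\tau)=\frac{\tau-s}{t-s}\,x .
$$
Note that $\lambda(s)=R(s)^2$. Since $DG_1/G_1=-y/2$, the last term in the lemma is
$$
c_q\int\Big|\frac{1+\lambda'}{2\sqrt\lambda}\,y+\xi'\Big|^rG_1\,dy
\leq(1+\eta)c_q|\xi'|^r+C\lambda^{-r/2}{\bf1}_{\{\lambda'=1\}} .
$$
The time integral of $\lambda^{-r/2}{\bf1}_{\{\lambda'=1\}}$ is at most $CR(0)^{2-r}$. The source term is
at least $-Cb\min\{1,\lambda^{-N/2}\}$, and its time integral is at least $-CI(t)^{1/\gamma}$, as in
(\ref{holder}). Letting $t'\to t$ and using (\ref{gauss}), we obtain
\begin{equation}\label{travel}
u(x,t)\geq\kappa I(s)-(1+\eta)c_q\frac{|x|^r}{(t-s)^{r-1}}-o_\eta(1)I(t)-C.
\end{equation}

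Now let $t\geq R(0)^2$ and define $s_t$ by $s_t+R(s_t)^2=t$. We have proved (\ref{travel}) for $s\leq s_t$.
It extends to $s_t<s<t$ with a larger $C$, because the middle term decreases with $s$ and
$$
\kappa\,(I(t)-I(s_t))\leq R(s_t)^2R_0(s_t)^{-r}\leq R_0(0)^{2-r}.
$$
For the values of $s$ at which the bracket in (\ref{def-U}) is positive,
$\eta c_q|x|^r(t-s)^{1-r}\leq\eta\kappa I(t)$. Taking the supremum over these $s$ in (\ref{travel})
completes the proof.~~$\Box$

\medskip
It remains to prove the three lemmas.

\medskip
{\it Proof of Lemma \ref{lem-reduction}.}
Let $0<\delta<1$ and $f_\delta=f+\delta|f|$. By \textbf{(A2)}, $af\leq bf_\delta$ for large $t$. Since
$\int f_\delta>0$, there is a compactly supported Lipschitz function $0\leq\psi\leq1$ such that
$$
\int\psi\,(f_\delta)_+>\int\psi\,(f_\delta)_-,\qquad\int(1-\psi)(f_\delta)_-\leq\delta .
$$
Choose $k\in[0,1)$ such that $h=\psi\,(k(f_\delta)_+-(f_\delta)_-)$ has zero mass, and let
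$g_0=(1-k\psi)(f_\delta)_+\geq0$. Then $g_0+h=f_\delta+(1-\psi)(f_\delta)_-$, so that
$$
f_\delta\leq g_0+h,\qquad M\leq\int g_0\leq M+\delta\|f\|_{L^1}+\delta .
$$
Let $\zeta$ be the Newtonian potential of $h$, so that $-\Delta\zeta=h$. As $h$ is Lipschitz and has compact
support and zero mass, $\zeta$ is of class $C^2$, is bounded with its derivatives up to order two,
and satisfies $|D\zeta|\leq C(1+|x|)^{-N}$. In particular $|D\zeta|^q\in L^1\cap W^{1,\infty}$.
Choose $\delta'>0$ with $\delta'\int|D\zeta|^q\leq\delta$, and set
$$
\theta=1-\delta,\qquad g=\frac{g_0+\delta'|D\zeta|^q}{\theta}.
$$
For small $\delta$, we have $M\leq\int g\leq M+\eta$. Take $T_0$ such that $af\leq bf_\delta$ and
$(1-\theta)^{1-q}b^{q-1}\leq\delta'$ for $t\geq T_0$.

For $T\geq T_0$, let $v=v[g,T]$ and
$$
U=\theta v+b(t)\zeta+\|\zeta\|_\infty\,(2b(T)-b(t))+\|u(\cdot,T)\|_\infty .
$$
The convexity inequality $|\theta p+p'|^q\leq\theta|p|^q+(1-\theta)^{1-q}|p'|^q$ and $b'\leq0$ give
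$$
U_t-\Delta U-|DU|^q\geq\theta bg+bh+b'(\zeta-\|\zeta\|_\infty)-\delta'b|D\zeta|^q\geq b\,(g_0+h)\geq af.
$$
Since $U\geq u$ at $t=T$, we conclude that $u\leq U\leq v+C$.~~$\Box$

\medskip
{\it Proof of Lemma \ref{lem-barrier}.}
Let $\Phi(x)=\int_{|x|}^{+\infty}Z_\eps(\rho)\,d\rho$. By (\ref{Z}), $(\rho^{N-1}Z_\eps)'$ is bounded from
below near $0$ and $\rho^{N-1}Z_\eps$ has a finite limit there, so this derivative is integrable near
$0$. Therefore, in the sense of distributions,
$$
-\Delta\Phi\geq\eps\delta_0+H(|D\Phi|)-\Lambda(\eps).
$$
The functions $\Phi$, $D\Phi$ and $H(|D\Phi|)$ belong to $L^1+L^\infty$, so we may convolve with the
probability density $g/\mu$. By Jensen's inequality, $\varphi=\Phi*g/\mu$ satisfies
$$
-\Delta\varphi\geq\eps g/\mu+H(|D\varphi|)-\Lambda(\eps).
$$
Since $g\in L^1\cap L^\infty$, the bound on $Z_\eps$ gives $|D\varphi|\leq C\eps$ and
$0\leq\varphi\leq C\eps\,d(L(\eps))$, with $C$ independent of $\eps$. For small $\eps$, we thus have
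$H(|D\varphi|)=|D\varphi|^q$. Let $\varphi_\delta$ be a mollification of $\varphi$ at scale $\delta$. By
Jensen's inequality again, and since $g$ is Lipschitz,
$$
-\Delta\varphi_\delta-|D\varphi_\delta|^q\geq\eps g/\mu-\Lambda(\eps)-C\delta
$$
in the classical sense.

Take $T_1\geq T$ so large that all of the above applies for $\eps\leq(1+\eta)\mu b(T_1)$. Let $t_k$ be the
first time $t\geq T_1$ at which $\mu b(t)=\eps_k$; note that $t_k\to+\infty$. On $[t_k,t_{k+1}]$ we have
$\mu b\leq\eps_k\leq(1+\eta)\mu b$. With $\eps=\eps_k$, we compare $v=v[g,T]$ with
$$
\sup_{\R^N}v(\cdot,t_k)+\varphi_\delta(x)+(\Lambda(\eps_k)+C\delta)(t-t_k)
$$
and let $\delta\to0$. For $t_k\leq t\leq t_{k+1}$, this yields
$$
\sup_{\R^N}v(\cdot,t)\leq\sup_{\R^N}v(\cdot,t_k)+C\eps_k\,d(L(\eps_k))
+\int_{t_k}^t\Lambda\big((1+\eta)\mu b(s)\big)\,ds .
$$
We conclude by summing over $k$.~~$\Box$

\medskip
{\it Proof of Lemma \ref{lem-average}.}
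Write $y=(x-\xi)/R$. If $m$ is any smooth compactly supported function, then
$\partial_tm_t=-{\rm div}\,(m_t(R'y+\xi'))$, and (\ref{eq}) gives
$$
\Big[\int u\,m_t\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\Big\{(af+|Du|^q)m_t
-\langle Du,Dm_t-m_t(R'y+\xi')\rangle\Big\}\,dx\,dt .
$$
As $u$ and $Du$ are bounded on $\R^N\times(t_1,t_2)$, both sides are continuous in $m$ for the norm
$\|(1+|y|)m\|_{L^1}+\|Dm\|_{L^1}$. The identity therefore holds for the density $m$ of the lemma.
We have $Dm=0$ a.e. on $\{m=0\}$. Elsewhere we use $|p|^q-\langle p,\alpha\rangle\geq-c_q|\alpha|^r$ with
$p=Du$ and $\alpha=Dm_t/m_t-R'y-\xi'$.~~$\Box$

\section{Applications}\label{sec-appl}

We first treat power profiles, which are the subject of the conjecture (\ref{conj}), and then list
a few concrete cases. When \textbf{(A3)} fails we rely on Theorem \ref{thm-other}, whose proof does
not use this section.

\subsection{Power profiles}

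\begin{Corollary}\label{cor-power}
Assume \textbf{(A1)}. Let $q>1$, $\sigma<0$, and let $a$ be continuous with $a(t)/t^\sigma\to1$.

(i) If $N\geq2$, then $u$ is unbounded if and only if $q\leq N/(N-1-\sigma)$.

(ii) Let $N=1$. If $\sigma>-1/2$, then $u$ is unbounded for all $q$. If $\sigma<-1/2$, then $u$ is unbounded
if and only if $q\leq1/|\sigma|$. If $\sigma=-1/2$, then $u$ is unbounded for $q<2$ and bounded for $q>2$; for
$q=2$, it is bounded if $M<2/\sqrt\pi$ and unbounded if $M>2/\sqrt\pi$.

(iii) Assume \textbf{(A3)} and let $\nu=1+\sigma\gamma$. As $t\to+\infty$, uniformly in $y\in\R^N$,
$$
\begin{array}{ll}
\displaystyle t^{-\nu}\,u\big(t^{1+\sigma/(r-N)}y,t\big)\longrightarrow
\sup_{0\leq s<1}\Big[\frac{\kappa s^\nu}{\nu}-\frac{c_q|y|^r}{(1-s)^{r-1}}\Big]_+ & \mbox{if }\nu>0,\\[4mm]
\displaystyle(\log t)^{-1}\,u\big(t^{1/q}(\log t)^{1/r}y,t\big)\longrightarrow
\big[\kappa-c_q|y|^r\big]_+ & \mbox{if }\nu=0.
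\end{array}
$$
\end{Corollary}

{\it Proof of Corollary \ref{cor-power}.}
Take $b(t)=(1+t)^\sigma$. Under \textbf{(A3)}, Corollary \ref{cor-test} shows that $u$ is unbounded if and only if
$\sigma\gamma\geq-1$. This condition reads $r(1+\sigma)\geq N$, or $q\leq N/(N-1-\sigma)$. The other exponents
are covered by Theorem \ref{thm-other}. This gives (i) and (ii).

If $\nu>0$, then $I(s)=s^\nu/\nu+O(1)$, and (iii) follows from Theorem \ref{thm-main} by rescaling $s$ and $x$ in
(\ref{def-U}). If $\nu=0$, then $I(s)=\log(1+s)$. We bound $\U$ from above by using $I(s)\leq I(t)$ and $t-s\leq t$,
and from below by taking $s=t/\log t$.~~$\Box$

\begin{Remark}\rm\label{rem-conj}
Let $-1<\sigma<0$. If $N\geq2$, then $(N-2\sigma)(1+\sigma)<N$, which means that $N/(N-1-\sigma)<q^\sharp$. For all $q$
strictly between these two numbers, every solution is bounded. So $q^\sharp$ is not the threshold for any
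$N\geq2$ and any $\sigma$. When $N=1$, it is too large for $\sigma<-1/2$ and too small for $\sigma>-1/2$.

The value $q=q^\sharp$ is the one at which the confinement radius $R_0(t)$ is comparable to the diffusion length
$\sqrt t$. Scaling thus compares the two lengths, but it does not tell whether the accumulated gain $I(t)$ is finite.
\end{Remark}

\subsection{Some examples}

\begin{Example}\rm
Let $N=2$ and $a(t)=(1+t)^{-1/2}$. The conjectured threshold is $3/2$, and the true one is $4/3$. At $q=4/3$ we
have $\gamma=2$, and $u(x,t)\sim(M/F)^2\log t$ for fixed $x$.
\end{Example}

\begin{Example}\rm
Assume \textbf{(A3)} and $a(t)\sim t^{-1/\gamma}(\log t)^{-\beta}$. The solution is bounded if $\beta\gamma>1$. For fixed $x$,
it is equivalent to $\kappa\log\log t$ if $\beta\gamma=1$, and to
$\kappa(\log t)^{1-\beta\gamma}/(1-\beta\gamma)$ if $\beta\gamma<1$.
\end{Example}

\begin{Example}\rm
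If $N=1$ and $1<q<2$, then $\gamma=q$ and $F=2$. Whenever $\int_0^{+\infty}|a|^q=+\infty$,
$$
u(x,t)\sim\int_0^t\Big|\frac{Ma(s)}{2}\Big|^q\,ds .
$$
\end{Example}

\section{Study of the other exponents}\label{sec-other}

We now turn to $q\geq\min\{2,N/(N-1)\}$. At the two borderline exponents, the amplitude of the source matters as
well as its rate of decay. We set
$$
\Theta_1=\frac{2}{\sqrt\pi},\qquad\Theta_N=\omega\,\big(N(N-1)\big)^{N-1}\quad\mbox{for }N\geq2,
$$
so that $\Theta_2=4\pi$. We denote by $l_-$ and $l_+$ the lower and upper limits, as $t\to+\infty$, of
$$
Ma(t)\sqrt t\quad\mbox{if }N=1,\qquad Ma(t)(\log t)^{N-1}\quad\mbox{if }N\geq2.
$$
Finally, $S(t)=\sup_{\R^N}u(\cdot,t)$.

\begin{Theorem}\label{thm-other}
Assume \textbf{(A1)} and \textbf{(A2)}.

(i) If $N\geq3$ and $q>N/(N-1)$, then $u$ is bounded.

(ii) If $N\leq2$ and $q>2$, then $u$ is bounded if and only if $l_+<+\infty$.

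(iii) Let $q=\min\{2,N/(N-1)\}$. If $l_+<\Theta_N$, then $u$ is bounded. If $l_->\Theta_N$, then $S(t)\to+\infty$.
If $N\geq2$ and $l_-=l_+=l\in(\Theta_N,+\infty)$, then
$$
\lim_{t\to+\infty}\frac{\log S(t)}{\log t}=1-\Big(\frac{\Theta_N}{l}\Big)^{1/(N-1)}.
$$
\end{Theorem}

\begin{Remark}\rm
Part (i) is a variant of the small data results of \cite{hmv,cm}, and is included for completeness.
Part (iii) says nothing when $l_-\leq\Theta_N\leq l_+$. We do not determine the rate of growth in part (ii), nor
for $N=1$ and $q=2$.
\end{Remark}

{\it Proof of Theorem \ref{thm-other}.}
Whenever boundedness is claimed, the integral in (\ref{below}) is bounded. This is clear if $N\geq3$, and follows
from (\ref{int1}) and (\ref{int2}) below if $N\leq2$. So only $S$ has to be estimated.
Given $\eta\in(0,1)$, let $g$ be as in Lemma \ref{lem-reduction}, and let $\mu=\int g\leq M+\eta$.

\medskip
{\it Part 1.} Upper bounds for $N\geq2$ and $q\geq N/(N-1)$.\\
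Let $\rho_0=\eta/q$ and $y_0=e^\eta\eps/\omega$. Define $y(\rho)=\eps e^{q\rho}/\omega$ on $(0,\rho_0]$ and, for
$\rho\geq\rho_0$,
$$
y(\rho)^{1-q}=y_0^{1-q}-(q-1)\int_{\rho_0}^\rho s^{-(N-1)(q-1)}\,ds,
$$
as long as the right-hand side is positive. Let $\tilde z=\rho^{1-N}y$. Then $\rho^{1-N}y'$ equals $q\tilde z$ on
$(0,\rho_0)$ and $\tilde z^q$ beyond $\rho_0$. In both cases it is at least $H(\tilde z)$.

If $N\geq3$ and $q>N/(N-1)$, the integral converges at infinity. For small $\eps$, the function $y$ is global and
$y\leq2y_0$. Lemma \ref{lem-barrier} applies with $Z_\eps=\tilde z$, $\Lambda=0$ and $L=+\infty$, and proves (i).

If $q=N/(N-1)$, the integral is $\log(\rho/\rho_0)$. We set
$$
L=L(\eps)=\rho_0\exp\big((1-\eta)(N-1)\,y_0^{-1/(N-1)}\big),\qquad Z_\eps=\chi(2\rho/L)\,\tilde z,
$$
with $Z_\eps=0$ for $\rho\geq L$. On $(0,L]$ we have $y\leq\eta^{1-N}y_0$. Since $\chi H(\tilde z)\geq H(\chi\tilde z)$, and
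since the derivative of the cut-off contributes at most $C\eps L^{-N}$ in absolute value, (\ref{Z}) holds for small
$\eps$ with
$$
\Lambda(\eps)=L^{-N}=\rho_0^{-N}\exp\Big(-(1-\eta)\big(e^{-\eta}\Theta_N/\eps\big)^{1/(N-1)}\Big).
$$
Suppose $l_+<+\infty$ and let $0<\theta<(\Theta_N/l_+)^{1/(N-1)}$. If $\eta$ is small enough, then
$\Lambda((1+\eta)\mu b(s))\leq Cs^{-\theta}$ for large $s$. If $N\geq3$, the series in Lemma \ref{lem-barrier} converges.
If $N=2$ and $l_->0$, its terms are bounded and there are $O(\log\log t)$ of them. This proves boundedness in (iii) for
$N\geq3$, because we can take $\theta>1$ when $l_+<\Theta_N$. When $N\geq2$ and $l_\pm=l\in(\Theta_N,+\infty)$, it gives
$S(t)\leq Ct^{1-\theta}$ for large $t$ and every $0<\theta<(\Theta_N/l)^{1/(N-1)}$.

\medskip
{\it Part 2.} Upper bounds for $N\leq2$, $q\geq2$ and $l_+<+\infty$.\\
We use a form of Khasminskii's lemma \cite{khas}. Let $V(\cdot,t)=\int_T^tb(s)\,G_{t-s}*g\,ds$. We have
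\begin{equation}\label{int1}
\int_0^t\frac{ds}{\sqrt{s(t-s)}}=\pi
\end{equation}
and, for $A>0$ and $t\geq T\geq4$, splitting the integral at $s=t/2$,
\begin{equation}\label{int2}
\int_T^t\min\Big\{A,\frac1{t-s}\Big\}\frac{ds}{\log s}\leq\frac1{\log T}+\frac{A+\log t}{\log(t/2)}.
\end{equation}
Since $G_\tau*g\leq\min\{\|g\|_\infty,\mu(4\pi\tau)^{-N/2}\}$, it follows that
\begin{equation}\label{supV}
\limsup_{T\to+\infty}\ \sup_{\R^N\times[T,+\infty)}V\leq\frac{\mu}{M}\,\frac{l_+}{\Theta_N}.
\end{equation}
Likewise, $|DG_\tau*g|\leq C\min\{1,\tau^{-(N+1)/2}\}$ shows that $\sup|DV|$ is $O(b(T))$ if $N=2$ and
$O(T^{-1/2}\log T)$ if $N=1$. In both cases it tends to $0$ as $T\to+\infty$.

Suppose that $V\leq K$ and $0<\delta K<1$, and let $c=(1-\delta K)^{-1}$. The bounded function
$\tilde v=\delta^{-1}\log(1+\delta cV)$ satisfies
$$
\tilde v_t-\Delta\tilde v=\frac{c}{1+\delta cV}\,bg+\delta|D\tilde v|^2\geq bg+\delta|D\tilde v|^2,\qquad
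|D\tilde v|\leq c|DV|.
$$
If $q=2$ and $l_+<\Theta_N$, then by (\ref{supV}) we can take $K<1$ and $\delta=1$, for $\eta$ small and $T$ large.
If $q>2$, we fix $K$ larger than the right-hand side of (\ref{supV}) and take $\delta=1/(2K)$. We then choose $T$ so large
that $V\leq K$ and $(2|DV|)^{q-2}\leq\delta$. In both cases $\delta|D\tilde v|^2\geq|D\tilde v|^q$. Hence $v[g,T]\leq\tilde v$,
and $S$ is bounded.

\medskip
{\it Part 3.} Lower bounds.\\
Let $N\leq2$. By dominated convergence, $(4\pi\tau)^{N/2}(G_\tau*f)(0)\to M$ as $\tau\to+\infty$. Take $T$ such that
$a\geq b/2$ on $[T,+\infty)$. Comparing $u$ with the solution of the heat equation with source $af$, we find $c,\tau_0>0$
such that, for large $t$,
$$
u(0,t)\geq c\,b(t)\int_{\tau_0}^{t-T}\tau^{-N/2}\,d\tau-C.
$$
So $u$ is unbounded if $l_+=+\infty$, and (ii) is proved.

Next let $N=1$, $q=2$ and $l_->\Theta_1$. Put
$$
\psi(y)=\frac1{\sqrt\pi}\int_{|y|}^{+\infty}e^{-s^2/4}\,ds,\qquad m(y)=m(0)\,e^{y^2/4}\psi(y)^2,
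$$
with $m(0)$ chosen so that $\int m=1$. Then
$$
\frac14\int\Big|\frac{m'}{m}-\frac y2\Big|^2m\,dy=m(0)\int e^{y^2/4}(\psi')^2\,dy=\Theta_1m(0).
$$
We apply Lemma \ref{lem-average} with $R(t)=\sqrt t$ and $\xi=0$. If $\Theta_1<l'<l_-$, the integrand is at least
$(l'-\Theta_1)m(0)/t$ for large $t$. Hence $S(t)\geq c\log t-C$ with $c>0$.

Finally, let $N\geq2$, $q=N/(N-1)$ and $l_->\Theta_N$. We use a logarithmic cut-off, as in \cite{cm}. Choose
$\theta\in(0,1)$ and $l'$ such that $\Theta_N\theta^{1-N}<l'<l_-$. For a large time $t$, set
$$
L=t^{\theta/N},\qquad\psi(x)=\min\Big\{1,\frac{[\log(L/|x|)]_+}{\log L}\Big\},\qquad m=\frac{\psi^N}{\int\psi^N}.
$$
Here $r=N$ and $c_qN^N=(N-1)^{N-1}$, so that
$$
c_q\int\Big|\frac{Dm}{m}\Big|^Nm=\frac{(N-1)^{N-1}\,\omega\,(\log L)^{1-N}}{\int\psi^N}
=\frac{\Theta_N\theta^{1-N}(\log t)^{1-N}}{\int\psi^N}.
$$
Since $\int f\psi^N\to M$, there is a fixed $T$ such that $a(s)\int f\psi^N\geq l'(\log t)^{1-N}$ for $T\leq s\leq t$ and all
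large $t$. Moreover $\int\psi^N\leq Ct^\theta$. Lemma \ref{lem-average} on $[T,t]$, with $R=1$ and $\xi=0$, gives
$$
S(t)\geq c\,t^{1-\theta}(\log t)^{1-N}-C\qquad\mbox{with }c>0.
$$
This holds for every $\theta\in((\Theta_N/l_-)^{1/(N-1)},1)$. Together with Parts 1 and 2, it proves (iii).~~$\Box$

\end{document}
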